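\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Of}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\quo}{/\!/}
\newcommand{\st}[1]{^{\langle #1\rangle}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mor}{Mor}
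\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tame}{Tame}

\begin{document}
\sloppy
\title[Equivariant embeddings of affine varieties]
{On equivariant embeddings of affine varieties \\ into modules of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group, $X$ an affine $G$-variety and $V$ a $G$-module.
We give inequalities, stated in terms of the Luna strata of $X$, which guarantee
that $X$ admits a closed equivariant embedding into $V$. Under similar
inequalities we prove that any two such embeddings differ by a tame equivariant
automorphism of $V$. For the trivial group these are the theorems of Holme,
Kaliman, Nori and Srinivas. As an application, we classify embeddings of varieties
of small dimension into Luna strata of some quotient spaces, including affine
toric and determinantal varieties.
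\end{abstract}

\maketitle

\section*{Introduction}

An affine variety $X$ with an action of a reductive group $G$ can be realized as
a closed invariant subvariety of some $G$-module. This paper deals with the
equivariant version of the Embedding Problem: given a $G$-module $V$, when does $X$
embed into $V$, and when is the embedding unique up to an equivariant
automorphism of $V$?

Without a group action both questions have a classical answer in the stable range.
Put $\ED(X)=\max(2\dim X+1,\dim TX)$, where $TX$ is the union of the Zariski tangent
spaces. Then $X$ embeds into $\KK^n$ for $n\ge\ED(X)$, and the embedding is unique
up to a tame automorphism for $n>\ED(X)$. This is due to Holme~\cite{Ho},
Kaliman~\cite{Ka91}, Nori and Srinivas~\cite{Sr}; see also~\cite{Je} and the
survey~\cite{Kr}. Later work replaces $\KK^n$ by an algebraic group, a flexible
variety or a toric variety; see~\cite{FvS}, \cite{Ka20}, \cite{Ka22}, \cite{Ka23}.

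For compact groups an equivariant Whitney theorem was found by
Wasserman~\cite{Wa}, and Heinzner~\cite{He} studied equivariant embeddings of Stein
spaces into modules. In the algebraic category the closest results known to us
concern two special situations. The first one is that of finitely many closed
orbits, or finitely many points of the quotient space. Transitivity of
automorphisms on Luna strata was proved by Reichstein~\cite{Re} for tuples of
matrices and by Arzhantsev and Bazhov~\cite{AB} for affine toric varieties. The
second one is that of principal bundles, where equivariant maps to the free locus of
a module were used by First, Reichstein and Williams~\cite{FRW} to count generators
of algebras.

We answer both questions in a stable range for every reductive group and every
affine $G$-variety, possibly singular. The number $\ED(X)$ is replaced by three
inequalities for each Luna stratum of $X$, and a module satisfying them is called
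large for $X$ (Definition~\ref{deflarge}). None of the three inequalities can be
weakened by one. Theorem~\ref{texist} says that $X$ embeds into a large module $V$
provided $\dim V^G\ge\dim X\quo G$, or $V=W^m$ with $m\ge\dim X$. Our main result
(Theorem~\ref{tmain}) says that the embedding is unique if these conditions survive
the removal of a summand from $V$ and all multiplicities in $V$ are at least
$\dim G+2$. We do not claim that the auxiliary conditions on $V^G$, on $m$ and on
the multiplicities are optimal.

The classical proof of uniqueness changes the coordinates one at a time, after
putting both embeddings in general position by linear maps. We keep this scheme.
But an equivariant linear map does not mix non-isomorphic summands of $V$, so
general position has to be reached by non-linear automorphisms. As
in~\cite{Ka20}, we use for this the transversality theorem of~\cite{AFKKZ}. The key
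step is transitivity of the tame group on first infinitesimal neighbourhoods of
closed orbits (Proposition~\ref{prtrans}).

In Section~\ref{sec1} we show that a closed embedding can be recognized on closed
orbits. Large modules are introduced in Section~\ref{sec2}, and existence of
embeddings is proved in Section~\ref{sec3}. Section~\ref{sec4} is devoted to tame
equivariant automorphisms. The main result is obtained in Section~\ref{sec5}.
Finally, in Section~\ref{sec6} we turn to subvarieties of $V\quo G$. In particular,
for a class of affine toric varieties we classify embeddings of a variety $Z$ into
a Luna stratum by homomorphisms from a group of divisor classes to $\Pic(Z)$
(Theorem~\ref{ttoric}).

\section{Closed orbits and closed embeddings}
\label{sec1}

The ground field $\KK$ is algebraically closed and has characteristic zero.
Varieties may be reducible, the reductive group $G$ may be disconnected, and
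modules of groups are rational and finite-dimensional. We write $[M:S]$ for the
multiplicity of a simple module $S$ in a module $M$. The empty set has infinite
codimension. For basic invariant theory we refer to~\cite{Lu} and~\cite{PV}.

Let $X$ be an affine $G$-scheme of finite type. Denote by $\Mor_G(X,V)$ the vector
space of equivariant morphisms from $X$ to a $G$-module $V$. Since $G$ is
reductive, for every closed invariant subscheme $Z\subseteq X$ the restriction
\begin{equation} \label{eqext}
\Mor_G(X,V)\to\Mor_G(Z,V)
\end{equation}
is surjective.

Points of $Q:=X\quo G$ correspond to closed orbits in $X$. If $O$ is a closed orbit
with ideal $I$, we denote by $O^{(1)}$ the subscheme defined by $I^2$. The next
statement is a variant of Luna's fundamental lemma~\cite{Lu}.

\begin{proposition} \label{prcrit}
An equivariant morphism $f\colon X\to V$ is a closed embedding if the following
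conditions hold.
\begin{enumerate}
\item
For every closed orbit $O$ the restriction of $f$ to $O^{(1)}$ is a closed
embedding.
\item
Distinct closed orbits have distinct images.
\item
The induced morphism $Q\to V\quo G$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=\KK[V]$. By (3), every isotypic component of the cokernel of $A\to\KK[X]$ is
a finite $A^G$-module. By Nakayama's lemma, it suffices to show that $A$ surjects
onto $B:=\KK[X]/\mathfrak p\KK[X]$ for every maximal ideal $\mathfrak p$ of $A^G$.

Conditions (1) and (2) imply that $Q\to V\quo G$ is injective. So either $B=0$ or
$\Spec B$ contains exactly one closed orbit $O$. In the latter case let
$I\subset B$ be its ideal. By (1), the map $A\to B/I^2$ is surjective. Then
$A\to B/I^n$ is surjective for all $n$.

By Krull's theorem, the support of the invariant ideal $\bigcap_n I^n$ does not
meet $O$. This support is closed and invariant, so it is empty and
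$\bigcap_n I^n=0$. The isotypic components of $B$ are finite-dimensional. Hence each
of them maps isomorphically onto the corresponding component of $B/I^n$ for large
$n$, and thus lies in the image of $A$.
\end{proof}

Condition (3) holds if $f$ is finite. It also holds if the component $Q\to V^G$ of
$f$ is finite. We check finiteness by a version of Noether normalization.

\begin{lemma} \label{lemfin}
Let $Y$ be an affine variety, let $W,A,B$ be finite-dimensional vector spaces, and
let $\alpha\colon Y\to W\otimes A$ and $\beta\colon Y\to W\otimes B$ be finite
morphisms. If $i+j\ge\dim Y$, then for general $\ell_1,\ldots,\ell_i\in A^*$ and
$\ell'_1,\ldots,\ell'_j\in B^*$ the morphism
$$
(\ell_1\alpha,\ldots,\ell_i\alpha,\ell'_1\beta,\ldots,\ell'_j\beta)\colon
Y\to W^{i+j}
$$
is finite.
\end{lemma}

\begin{proof}
Complete $W\otimes A$ and $W\otimes B$ to projective spaces and take the closure of
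$(\alpha,\beta)(Y)$ in their product. Since $\alpha$ and $\beta$ are proper, the
boundary $D$ of this closure lies in the product of the hyperplanes at infinity.
For a point $([p],[p'])\in D$ the equations
$$
\ell_1p=\ldots=\ell_ip=\ell'_1p'=\ldots=\ell'_jp'=0
$$
impose at least $i+j$ conditions on the linear forms. As $\dim D<i+j$, general
forms satisfy these equations at no point of $D$.

Now take a formal punctured curve in $Y$ that has no limit in $Y$. Both $\alpha$ and
$\beta$ have a pole along it, and their leading coefficients define a point of $D$.
So our morphism has a pole along the curve as well. By the valuative criterion it
is proper, and hence finite.
\end{proof}

\section{Large modules}
\label{sec2}

From now on $X$ is an affine $G$-variety. Let $x\in X$ be a point with closed orbit.
Its stabilizer $H$ is reductive, and $T_xX\cong\fg/\fh\oplus N$ for some $H$-module
$N$, where $\fg$ and $\fh$ are the Lie algebras of $G$ and $H$. We call $(H,N)$ a
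{\it slice type} of $X$.

Let $Q_H\subseteq Q$ be the set of closed orbits containing a point with
stabilizer $H$, and let $Q_{H,N}\subseteq Q_H$ be the set of those containing a point
of slice type $(H,N)$. These sets are constructible, and there are only finitely
many slice types up to conjugation. Indeed, embed $X$ into some $G$-module $V_0$.
The Luna stratification of $V_0\quo G$ is finite, $T_xX$ is a submodule of $V_0$, and
the multiplicities in $T_xX$ are upper semicontinuous on $X^H$.

For a $G$-module $V$ we put
$$
V\st{H}:=\{v\in V \ ; \ G_v=H \ \text{and} \ Gv \ \text{is closed}\}.
$$
This is an open, possibly empty, subset of $V^H$.

\begin{definition} \label{deflarge}
A $G$-module $V$ is {\it large for} $X$ if the following holds for every slice type
$(H,N)$ of $X$.
\begin{enumerate}
\item[(L1)]
$\codim_{V^H}(V^H\setminus V\st{H})\ge\dim Q_H+1$.
\item[(L2)]
$\dim V^H-\dim N_G(H)/H\ge 2\dim Q_H+1$, unless $Q_H$ is a single point.
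\item[(L3)]
$[V:S]\ge[\fg/\fh\oplus N:S]+\dim Q_{H,N}$ for every simple $H$-submodule $S$ of $N$.
\end{enumerate}
\end{definition}

If $V$ is large, then so is $V\oplus V'$ for any $G$-module $V'$, because
$V\st{H}\times (V')^H$ is contained in $(V\oplus V')\st{H}$. If $G$ is trivial and
$X$ is not a point, then $V$ is large if and only if $\dim V\ge\ED(X)$.

Let us explain the meaning of these inequalities. We consider two kinds of
{\it test schemes}:
$$
Z_{H,N}:=G\times^H\Spec(\KK\oplus N^*) \quad \text{and} \quad
Z_H:=G/H\sqcup G/H.
$$
Here $N^*$ is an ideal with zero square. If $x$ has slice type $(H,N)$, then an
$H$-invariant complement to $\fg x$ in $T_xX$ defines a morphism
$Z_{H,N}\to(Gx)^{(1)}$. It is an isomorphism, since it identifies the orbits and
their conormal bundles. We have
$$
\Mor_G(Z_{H,N},V)=V^H\oplus\Hom_H(N,V), \qquad \Mor_G(Z_H,V)=V^H\oplus V^H.
$$

For a test scheme $Z$ let $\Emb(Z,V)\subseteq\Mor_G(Z,V)$ be the set of closed
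embeddings. A pair $(v,\iota)$ lies in $\Emb(Z_{H,N},V)$ if and only if
$v\in V\st{H}$ and the map $N\to V/\fg v$ induced by $\iota$ is injective. A pair
$(v,v')$ lies in $\Emb(Z_H,V)$ if and only if $v,v'\in V\st{H}$ have different
images in $V\quo G$. In both cases $\Emb(Z,V)$ is open. We define the {\it bad sets}
by
\begin{align*}
B(Z_{H,N},V)&:=\Mor_G(Z_{H,N},V)\setminus\Emb(Z_{H,N},V),\\
B(Z_H,V)&:=\{(v,v')\in V\st{H}\times V\st{H} \ ; \ Gv=Gv'\}.
\end{align*}

Closed equivariant embeddings $Z\to X$ form a closed subvariety $\Emb(Z,X)$ of
$\Emb(Z,V_0)$. It comes with a morphism to $Q$ if $Z=Z_{H,N}$, and to $Q\times Q$ if
$Z=Z_H$. Fix representatives of the slice types of $X$. For $Z=Z_{H,N}$ choose a
constructible subset $\Theta\subseteq\Emb(Z,X)$ of dimension $\dim Q_{H,N}$ whose
image is $Q_{H,N}$. If $Q_H$ has more than one point, then for $Z=Z_H$ choose a
constructible subset $\Theta\subseteq\Emb(Z,X)$ of dimension $2\dim Q_H$ whose image
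is the set of pairs of distinct points of $Q_H$. Such subsets exist by Noetherian
induction. The finitely many pairs $(Z,\Theta)$ obtained in this way are called the
{\it tests} for $X$.

We say that $f\in\Mor_G(X,V)$ {\it passes the tests} if
$f\circ\theta\notin B(Z,V)$ for all tests $(Z,\Theta)$ and all $\theta\in\Theta$.

\begin{proposition} \label{prtest}
\begin{enumerate}
\item
A morphism that passes the tests satisfies conditions $(1)$ and $(2)$ of
Proposition~\ref{prcrit}.
\item
If $V$ is large for $X$, then $\codim B(Z,V)>\dim\Theta$ for every test
$(Z,\Theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be a closed orbit from $Q_{H,N}$ and let $\theta\in\Theta$ lie over it. Then
$\theta$ embeds $Z_{H,N}$ into $O^{(1)}\cong Z_{H,N}$. The isotypic components of
$\KK[Z_{H,N}]$ are finite-dimensional, so $\theta$ is an isomorphism onto $O^{(1)}$.
This gives the first condition of Proposition~\ref{prcrit}. In particular, $f$
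sends closed orbits to closed orbits and preserves their stabilizers. Thus two
closed orbits with the same image belong to the same set $Q_H$, and they coincide by
the test with $Z=Z_H$.

To prove (2), take $Z=Z_{H,N}$. By (L1), the pairs $(v,\iota)$ with
$v\notin V\st{H}$ have codimension greater than $\dim Q_{H,N}$. Fix
$v\in V\st{H}$ and a simple submodule $S\subseteq N$. The maps $\iota$ for which
$N\to V/\fg v$ is not injective on the $S$-isotypic component have codimension
$$
[V:S]-[\fg/\fh:S]-[N:S]+1.
$$
This exceeds $\dim Q_{H,N}$ by (L3). If $(v,v')\in B(Z_H,V)$, then $v'\in N_G(H)v$.
So $B(Z_H,V)$ has codimension at least $\dim V^H-\dim N_G(H)/H$, and we apply (L2).
\end{proof}

\section{Existence of embeddings}
\label{sec3}

\begin{theorem} \label{texist}
Let $X$ be an affine $G$-variety and $V$ be a $G$-module that is large for $X$.
Assume that one of the following conditions holds:
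\begin{enumerate}
\item[(a)]
$\dim V^G\ge\dim X\quo G$;
\item[(b)]
$V=W^m$ for a $G$-module $W$ and some $m\ge\dim X$.
\end{enumerate}
Then there is a closed equivariant embedding $X\to V$.
\end{theorem}

\begin{proof}
There is a finite-dimensional subspace $E\subseteq\Mor_G(X,V)$ such that the map
$E\to\Mor_G(Z,V)$, $f\mapsto f\circ\theta$, is surjective for all tests
$(Z,\Theta)$ and all $\theta\in\Theta$. For one $\theta$ this follows
from~\eqref{eqext}. In general we use that surjectivity is an open condition on
$\theta$ and that $\Theta$ is quasi-compact. By Proposition~\ref{prtest}, the set
$$
\{(f,\theta)\in E\times\Theta \ ; \ f\circ\theta\in B(Z,V)\}
$$
has dimension less than $\dim E$. So a general $f\in E$ passes the tests. The same
is true for any bigger finite-dimensional space $E$. It remains to ensure
condition (3) of Proposition~\ref{prcrit}.

In case (a) write $V=\KK^a\oplus V'$ with $\KK^a=V^G$. We may take
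$E=E_0^a\oplus E'$, where $E'\subseteq\Mor_G(X,V')$ and $E_0$ generates the algebra
$\KK[Q]$. Lemma~\ref{lemfin}, applied to the embedding $Q\to E_0^*$ with $j=0$,
shows that the component $Q\to\KK^a$ of a general $f\in E$ is finite.

In case (b) we first embed $X$ into some power of $W$. Let $f_0\colon X\to V$ pass
the tests, and let $p_l$ be homogeneous generators of $\KK[V]^G$ of positive degree.
The map $Q\to V\quo G$ is injective, so the ideal of $\KK[Q]$ generated by the
functions $p_l(f_0)$ has finite codimension. Hence generators $a_j$ of $\KK[Q]$
satisfy equations
$$
P_j(a_j)=\sum_l b_{jl}\,p_l(f_0),
$$
where $P_j\in\KK[t]$ are monic and $b_{jl}\in\KK[Q]$. Let $f_1$ be the morphism from
$X$ to a power of $V$ with components $f_0$ and $b_{jl}f_0$. The differential of
$p_l$ is an invariant on $V\oplus V$ whose value on $(f_0,b_{jl}f_0)$ is
$(\deg p_l)\,b_{jl}\,p_l(f_0)$. Thus every $P_j(a_j)$ is the pull-back of an
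invariant under $f_1$. So $f_1$ satisfies all conditions of
Proposition~\ref{prcrit} and is a closed embedding.

Now take $E=E_1^m$, where $E_1\subseteq\Mor_G(X,W)$ contains all components of
$f_1$. Then $X\to W\otimes E_1^*$ is a closed embedding, and a general $f\in E$ is
finite by Lemma~\ref{lemfin}.
\end{proof}

The inequality (L2) cannot be weakened even for the trivial group: there are smooth
complex affine varieties of dimension $d$ that do not embed into $\CC^{2d}$;
see~\cite{BMS}. The following example shows the same for (L1) and (L3).

\begin{example}
Let $C$ be an elliptic curve over $\overline{\QQ}$ with origin $o$, and let
$p=(p_1,\ldots,p_d)\in C^d(\CC)$ be generic over $\overline{\QQ}$. Put
$Q=(C\setminus\{o\})^d$ and let $L$ be the exterior product of the line bundles
$\Of(p_i)$. Then $c_1(L)^d=d!\,[p]$. This class is non-zero in the Chow group of
$Q$, for otherwise the decomposition of the diagonal~\cite{BS} would give
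$H^0(C^d,\Omega^d)=0$. So neither $L$ nor its dual is generated by $d$ sections.

Let $G=\CC^\times$ act on the fibres of $L$ by scalars, and denote by $\CC_k$ the
module of weight $k$. Let $a$ and $b$ be big enough. If $X$ is the complement of
the zero section in $L$, then $V=\CC^a\oplus\CC_1^d\oplus\CC_{-1}^b$ satisfies (L2)
and (L3) and misses (L1) by one. If $X$ is the total space of $L$, then
$V=\CC^a\oplus\CC_1^d$ satisfies (L1) and (L2) and misses (L3) by one. In both cases
a closed equivariant embedding $X\to V$ would give $d$ sections generating the dual
of $L$.
\end{example}

\section{Tame equivariant automorphisms}
\label{sec4}

\begin{definition}
An automorphism of a $G$-module $V$ is {\it elementary} if it has the form
$(v',v'')\mapsto(v'+h(v''),v'')$, where $V=V'\oplus V''$ is a decomposition into
submodules and $h\in\Mor_G(V'',V')$. The group $\Tame_G(V)$ of {\it tame}
automorphisms is generated by the elementary automorphisms and the group $\GL(V)^G$
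of equivariant linear automorphisms.
\end{definition}

The group $\GL(V)^G$ is a product of general linear groups, and every elementary
automorphism lies in a one-parameter additive subgroup. So $\Tame_G(V)$ is
generated by connected algebraic groups. They act regularly on $\Emb(Z,V)$ for every
test scheme~$Z$.

Let us fix a decomposition $V=V_1\oplus\ldots\oplus V_s$ into submodules. For two
morphisms $f=(f_1,\ldots,f_s)$ and $g=(g_1,\ldots,g_s)$ from an affine $G$-scheme $Z$
to $V$ we put
$$
\mu_i(f,g):=(g_1,\ldots,g_{i-1},f_{i+1},\ldots,f_s)\colon Z\to V/V_i.
$$
The next lemma is the equivariant form of an argument from~\cite{Ka91}
and~\cite{Sr}.

\begin{lemma} \label{lemswap}
Let $f,g\in\Mor_G(Z,V)$. If $\mu_i(f,g)$ is a closed embedding for every $i$, then
$g=\gamma\circ f$ for some $\gamma\in\Tame_G(V)$.
\end{lemma}

\begin{proof}
By~\eqref{eqext} we have $g_i-f_i=h_i\circ\mu_i(f,g)$ with
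$h_i\in\Mor_G(V/V_i,V_i)$. The corresponding elementary automorphism takes
$(g_1,\ldots,g_{i-1},f_i,\ldots,f_s)$ to $(g_1,\ldots,g_i,f_{i+1},\ldots,f_s)$. Apply
these automorphisms for $i=1,\ldots,s$.
\end{proof}

\begin{definition}
The decomposition $V=V_1\oplus\ldots\oplus V_s$ is {\it redundant} if every simple
$G$-module occurring in $V$ has multiplicity at least $\dim G+1$ in each $V/V_i$ and
at least $\dim G$ in each $V/(V_i\oplus V_j)$, $i\ne j$.
\end{definition}

\begin{lemma} \label{lemlin}
Assume that the decomposition is redundant. Let $Y\subseteq V$ be a finite union of
closed orbits. For a general $\gamma\in\GL(V)^G$ all projections $\gamma Y\to V/V_i$
are closed embeddings, and $\fg v\cap(V_i\oplus V_j)=0$ for all $v\in\gamma Y$ and
$i\ne j$.
\end{lemma}

\begin{proof}
Let $\overline V$ be a quotient of $V$ containing every simple constituent of $V$ at
least $n$ times. For a non-zero $w\in V$ the linear map $\End_G(V)\to\overline V$,
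$\gamma\mapsto\overline{\gamma w}$, has rank at least $n$. Hence, given a family of
lines in $V$ of dimension less than $n$, a general $\gamma$ sends none of them to the
kernel of $V\to\overline V$.

Choose a base point $y_0$ in each orbit of $Y$. Consider the lines spanned by the
vectors $y-y_0$ with $y\in Y\setminus\{y_0\}$, the lines in the spaces $\fg y_0$, and
the lines given by the points of $Y$ at infinity. They form a family of dimension at
most $\dim G$. Take $\overline V=V/V_i$. By equivariance, the projection
$\gamma Y\to V/V_i$ is an injective immersion for a general $\gamma$. It is also
finite, as in Lemma~\ref{lemfin}, and so it is a closed embedding.

The lines in the spaces $\fg y_0$ alone form a family of dimension less than
$\dim G$. Taking $\overline V=V/(V_i\oplus V_j)$, we get the second assertion.
\end{proof}

\begin{proposition} \label{prtrans}
Assume that the decomposition is redundant and that every $V/V_i$ is large for $X$.
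Then $\Tame_G(V)$ acts transitively on $\Emb(Z,V)$ for every test $(Z,\Theta)$
for~$X$.
\end{proposition}

\begin{proof}
Call $\varphi\in\Emb(Z,V)$ {\it good} if all its projections $Z\to V/V_i$ are closed
embeddings. For a good $\varphi$ the set
$$
\Omega_\varphi:=\{\eta\in\Mor_G(Z,V) \ ; \
\mu_i(\varphi,\eta)\in\Emb(Z,V/V_i) \ \text{for all} \ i\}
$$
is open and contains $\varphi$. By Lemma~\ref{lemswap}, it lies in the orbit of
$\varphi$. Two non-empty open subsets of a vector space intersect, so all good
embeddings lie in one orbit. Thus it suffices to find a good embedding in every
orbit. For $Z=Z_H$ this is done in Lemma~\ref{lemlin}.

Let $Z=Z_{H,N}$ and $(v,\iota)\in\Emb(Z,V)$. By Lemma~\ref{lemlin}, we may assume
that all projections $Gv\to V/V_i$ are closed embeddings and all sums
$V_i+V_j+\fg v$ with $i\ne j$ are direct. Put
$$
K_i(\iota):=\iota^{-1}(V_i+\fg v)\subseteq N.
$$
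The pair $(v,\iota)$ is good if all $K_i(\iota)$ are zero. We shall change $\iota$
keeping $v$ fixed.

Let $\alpha\colon V\to V_j$ be an $H$-linear map vanishing on $V_j+\fg v$, and let
$\bar v$ be the image of $v$ in $V/V_j$. Then $\alpha$ defines an equivariant
morphism $(G\bar v)^{(1)}\to V_j$ with value $0$ and differential $\alpha$ at
$\bar v$. By~\eqref{eqext}, it extends to $V/V_j$. So there is an elementary
automorphism that fixes $v$ and has differential $1+\alpha$ there. All such operators
$1+\alpha$, for all $j$, generate a connected algebraic subgroup $\Delta$ of
$\GL(V)$. The orbit $\Delta\iota$ is irreducible, and the functions $\dim K_i$ are
upper semicontinuous on it. Replacing $\iota$ by a general point of this orbit, we
may assume that all of them are minimal at $\iota$.

Suppose that $K_i:=K_i(\iota)$ contains a simple $H$-module $S$. Condition (L3) for
$V/V_i$ gives
$$
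[V/(V_i+\fg v):S]\ \ge\ [N:S]\ >\ [N/K_i:S].
$$
Hence $S$ occurs in $C:=V/(V_i+\fg v+\iota N)$. So for some $j\ne i$ there is an
$H$-submodule $S'\subseteq V_j$ that is isomorphic to $S$ and maps injectively
to~$C$.

We have $(V_i+\fg v)\cap(V_j+\fg v)=\fg v$, and the map $N\to V/\fg v$ is injective.
Therefore $S$ embeds into $V/(V_j+\fg v)$. Choose an $H$-linear map
$\alpha\colon V\to S'$ that vanishes on $V_j+\fg v$ and does not vanish on
$\iota S$. Put $\iota'=(1+\alpha)\iota$. If $n\in K_i(\iota')$, then the image of
$\alpha\iota(n)$ in $C$ is zero. So $\alpha\iota(n)=0$ and $n\in K_i$. This shows
that
$$
K_i(\iota')=K_i\cap\Ker(\alpha\iota)\subsetneq K_i,
$$
which contradicts the minimality. Thus $(v,\iota)$ is good.
\end{proof}

\section{Uniqueness of embeddings}
\label{sec5}

We are ready to state the main result.

\begin{theorem} \label{tmain}
Let $X$ be an affine $G$-variety and $V$ be a $G$-module. Assume that one of the
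following conditions holds:
\begin{enumerate}
\item[(a)]
$\dim V^G>\dim X\quo G$, and for every simple submodule $U\subseteq V$ the module
$V/U$ is large for $X$ and $[V:U]\ge\dim G+2$;
\item[(b)]
$V=W^m$, where $W^{m-1}$ is large for $X$ and $m\ge\max(\dim X+1,\dim G+2)$.
\end{enumerate}
Then for any two closed equivariant embeddings $f,g\colon X\to V$ there is
$\gamma\in\Tame_G(V)$ with $g=\gamma\circ f$.
\end{theorem}

In other words, every equivariant isomorphism between two closed invariant copies of
$X$ in $V$ extends to a tame automorphism of $V$. The proof relies on the following
part of the transversality theorem for algebraically generated groups.

\begin{theorem}[{\cite[Theorem~1.15]{AFKKZ}}] \label{ttransv}
Let a group $\Gamma$ act transitively on an irreducible variety $Y$. Assume that
$\Gamma$ is generated by a family of connected algebraic groups acting regularly on
$Y$, and that this family is closed under conjugation in $\Gamma$. Then there are
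members $H_1,\ldots,H_r$ of the family with the following property. For any locally
closed subsets $A,B\subseteq Y$ with $\dim A+\dim B<\dim Y$ one has
$h_1\cdots h_rA\cap B=\emptyset$ for a general
$(h_1,\ldots,h_r)\in H_1\times\ldots\times H_r$.
\end{theorem}

The same conclusion then holds for constructible subsets $A$ and $B$.

\begin{proof}[Proof of Theorem~\ref{tmain}]
In case (a) decompose $V$ into simple submodules $V_i$. In case (b) let $V_i$ be the
$m$ copies of $W$. In both cases the decomposition is redundant and every $V/V_i$ is
large for $X$. The group $\Gamma=\Tame_G(V)\times\Tame_G(V)$ acts on pairs of
embeddings. By Lemma~\ref{lemswap} and Propositions~\ref{prcrit} and~\ref{prtest},
it suffices to find a pair $(f',g')$ in the $\Gamma$-orbit of $(f,g)$ such that every
$\mu_i(f',g')$ passes the tests and induces a finite morphism of the quotients.

\smallskip

We begin with finiteness. We claim that there is an irreducible algebraic family $P$
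of tame automorphisms with the following property: for any closed equivariant
embeddings $f',g'\colon X\to V$ and a general $(p,p')\in P\times P$ all morphisms
$\mu_i(pf',p'g')$ satisfy condition (3) of Proposition~\ref{prcrit}.

In case (b) take $P=\GL_m$ acting on $V=W\otimes\KK^m$. Since $m-1\ge\dim X$, the
claim follows from Lemma~\ref{lemfin} with $\alpha=g'$ and $\beta=f'$.

In case (a) write $V=\KK^a\oplus V'$, where $\KK^a=V^G$ is the sum of the trivial
summands $V_i$. Let $u\colon V'\to\KK^e$ be given by generators of $\KK[V']^G$, and
let $P$ consist of the automorphisms
$$
(t,v')\mapsto(Mt+M'u(v'),\,v'), \qquad M\in\GL_a, \quad M'\in\Hom(\KK^e,\KK^a).
$$
The morphisms $f'$ and $g'$ induce closed embeddings $Q\to\KK^{a+e}$. The invariant
coordinates of $pf'$ and $p'g'$ are general linear forms composed with these
embeddings. The morphism $\mu_i(pf',p'g')$ contains at least $a-1\ge\dim Q$ of them.
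So its invariant component is finite on $Q$ by Lemma~\ref{lemfin} with $W=\KK$.

\smallskip

Now let $(Z,\Theta)$ be a test. By Proposition~\ref{prtrans}, the group $\Gamma$ acts
transitively on
$$
Y_Z:=\Emb(Z,V)\times\Emb(Z,V),
$$
which is an open subset of a vector space. Consider its constructible subsets
$$
A_Z:=\{(f\circ\theta,\,g\circ\theta) \ ; \ \theta\in\Theta\}, \qquad
B_Z:=Y_Z\cap\bigcup_{i}\mu_i^{-1}\bigl(B(Z,V/V_i)\bigr).
$$
Each $\mu_i\colon\Mor_G(Z,V)^2\to\Mor_G(Z,V/V_i)$ is a linear surjection. So
Proposition~\ref{prtest} gives $\codim B_Z>\dim\Theta\ge\dim A_Z$. If an element
$\gamma\in\Gamma$ satisfies
\begin{equation} \label{eqdisj}
\gamma A_Z\cap B_Z=\emptyset \quad \text{for all tests} \ (Z,\Theta),
\end{equation}
then all morphisms $\mu_i(\gamma(f,g))$ pass the tests.

For every test let $R_Z$ be the product of algebraic groups given by
Theorem~\ref{ttransv} for the action of $\Gamma$ on $Y_Z$. Let $R$ be the product of
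the varieties $R_Z$, taken in some order. Multiplication maps the irreducible variety
$P\times P\times R$ to $\Gamma$. A general point of this variety gives an element
satisfying~\eqref{eqdisj}. Indeed, fix a test and write this element as
$\gamma'r\gamma''$ with $r\in R_Z$. Whatever $\gamma'$ and $\gamma''$ are, the sets
$r(\gamma''A_Z)$ and $\gamma'^{-1}B_Z$ are disjoint for a general $r$. So the
constructible set of parameters violating~\eqref{eqdisj} is not dense.

Choose $r\in R$ such that $(p,p')r$ satisfies~\eqref{eqdisj} for a general
$(p,p')\in P\times P$. Apply the finiteness claim to the pair $r(f,g)$. For a general
$(p,p')$ the pair $(f',g')=(p,p')r(f,g)$ has both required properties.
\end{proof}

\begin{remark}
Let $G$ be trivial and $X$ have more than one point. Then condition (a) of
Theorem~\ref{texist} together with largeness reads $\dim V\ge\ED(X)$, and condition
(a) of Theorem~\ref{tmain} reads $\dim V>\ED(X)$. These are the classical bounds.
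\end{remark}

The next example shows that the multiplicities of the non-trivial summands need not
grow with the dimension of $X$.

\begin{example}
Let a finite group $G$ act freely on a smooth affine variety $X$ of dimension
$d\ge 1$, and assume that $|G|>2d$. Let $R$ be the regular representation of $G$. The
fixed subspace of any element $g\ne 1$ has codimension at least $|G|/2$ in $R$, so
$R$ is large for~$X$. By Theorem~\ref{texist}, the variety $X$ embeds into
$\KK^{d-1}\oplus R$. This means that $\KK[X]$ is generated by $d-1$ invariants and
the translates of a single function. By Theorem~\ref{tmain}, the embedding of $X$
into $\KK^{d-1}\oplus R^2$ is unique up to a tame automorphism.
\end{example}

On the other hand, no number of trivial summands can make up for a missing
non-trivial one.

\begin{example}
Let $G=\KK^\times$, let $U$ be the module of weight one, and let $X$ be the disjoint
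union of two copies of $U^n$, where $n\ge 3$. Put $V=\KK^a\oplus U^n$ with $a\ge 3$.
Then $V$ is large for $X$. The only part of condition (a) of Theorem~\ref{tmain} that
fails is (L3) for $V/U$, and it fails by one.

An equivariant automorphism of $V$ has the form $(t,y)\mapsto(\Phi(t),M(t)y)$, where
$\det M(t)$ is constant. An embedding of $X$ is given by two distinct points of
$\KK^a$ and two matrices $M_1,M_2\in\GL_n$. The ratio $\det M_1/\det M_2$ is
preserved by all equivariant automorphisms, so there are infinitely many
non-equivalent embeddings.
\end{example}

\section{Subvarieties of quotient spaces}
\label{sec6}

Let $\pi\colon V\to Y:=V\quo G$ be the quotient morphism. The group $\Tame_G(V)$ acts
on $Y$ and preserves the Luna strata $Y_H=\pi(V\st{H})$. Over the stratum $Y_{\{1\}}$
the morphism $\pi$ is a principal $G$-bundle~\cite{Lu}. By an {\it embedding into a
stratum} we mean a closed embedding into $Y$ whose image lies in this stratum.

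\begin{proposition} \label{prbund}
Let $Z$ be an affine variety and $V=W^m$, where $m\ge\dim Z+\dim G+2$. Put
$V'=W^{m-1}$ and assume that
$$
\codim_{V'}\bigl(V'\setminus (V')\st{\{1\}}\bigr)>\dim Z, \qquad
\dim V'-\dim G\ge\ED(Z).
$$
Then the pull-back of $\pi$ gives a bijection between the $\Tame_G(V)$-orbits on
embeddings of $Z$ into the stratum $Y_{\{1\}}$ and the isomorphism classes of
principal $G$-bundles on $Z$.
\end{proposition}

\begin{proof}
Let $X\to Z$ be a principal $G$-bundle. Then $X$ is affine, its orbits are closed
and free, and $X\quo G=Z$. The slice module at a point over $z$ is $T_zZ$. So our
assumptions imply that $V'$ is large for $X$.

By Theorem~\ref{texist}, there is a closed equivariant embedding $X\to V$. It induces
an embedding of $Z$ into $Y_{\{1\}}$, and the pull-back of $\pi$ is $X$. Any two
embeddings of $Z$ with pull-back $X$ lift to closed equivariant embeddings
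$X\to V$, so they are equivalent by Theorem~\ref{tmain}. Conversely, equivalent
embeddings give isomorphic bundles.
\end{proof}

\begin{example}
Take $G=\GL_r$ and $W=\KK^r\oplus(\KK^r)^*$. Then $Y$ is the variety of $m\times m$
matrices of rank at most $r$, and $Y_{\{1\}}$ consists of the matrices of rank $r$.
The codimension in Proposition~\ref{prbund} equals $m-r$. Hence for a smooth $Z$ with
$\dim Z\le m-r^2-2$ the embeddings into $Y_{\{1\}}$ are classified by the vector
bundles of rank $r$ on $Z$.
\end{example}

For toric varieties we can treat all strata and replace the tame group by the
connected component $\Aut(Y)^0$ of the automorphism group, as defined
in~\cite[Section~1]{AB}. Let a torus $T$ act faithfully on a module $W$ with
$W^T=0$, and assume that the cone generated by the weights of $W$ is a subspace. Put
$V=W^m$ with $m\ge 2$. Outside a closed subset of codimension at least two the orbits
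of $T$ on $V$ are closed and free. So $\pi\colon V\to Y$ is the Cox presentation of
the affine toric variety~$Y$.

We need the following facts from~\cite[Sections~1, 2 and~4]{AB}. The group $\Cl(Y)$
is the character lattice of $T$. The group $\Aut(Y)^0$ contains the image of every
connected linear algebraic group acting on $Y$, and it acts trivially on $\Cl(Y)$.
The classes that are principal near a point of a stratum $S=Y_H$ are exactly the
characters of $T/H$. We denote the group of these classes by $\Cl_S(Y)$. An embedding
$j$ of a variety $Z$ into the stratum $S$ defines a homomorphism
$j^*\colon\Cl_S(Y)\to\Pic(Z)$.

\begin{theorem} \label{ttoric}
Let $Y=W^m\quo T$ be as above and let $S\ne\{\pi(0)\}$ be a Luna stratum of~$Y$. Let
$Z$ be an affine variety with $\dim Z\le m-\dim T-2$ and $\ED(Z)\le 2m-3$. Then
$j\mapsto j^*$ is a bijection between the $\Aut(Y)^0$-orbits on embeddings of $Z$ into
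the stratum $S$ and the group $\Hom(\Cl_S(Y),\Pic(Z))$.
\end{theorem}

\begin{proof}
The homomorphism $j^*$ depends only on the orbit of $j$, since $\Aut(Y)^0$ acts
trivially on $\Cl(Y)$.

Let $S=Y_H$. Principal $T/H$-bundles on $Z$ are classified by homomorphisms from the
character lattice $\Cl_S(Y)$ of $T/H$ to $\Pic(Z)$. If $v\in V^H$ and $\pi(v)\in S$,
then the stabilizer of $v$ is contained in the stabilizer $H$ of the closed orbit
over $\pi(v)$, so $v\in V\st{H}$. Thus for an embedding $j$ the closed subvariety
$X_j:=V^H\cap\pi^{-1}(j(Z))$ of $V$ is a principal $T/H$-bundle over $Z$. This bundle
corresponds to $j^*$. Indeed, for a divisor $D$ of class $\chi\in\Cl_S(Y)$ the
sections of $\Of_Y(D)$ form the weight space $\KK[V]_\chi$. The surjection
$\KK[V]_\chi\to\KK[X_j]_\chi$ induces a surjection, and hence an isomorphism, of
invertible sheaves on $Z$.

Let $X\to Z$ be any principal $T/H$-bundle. We claim that $V'=W^{m-1}$ is large for
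the $T$-variety $X$. The only stabilizer on $X$ is $H$. The stabilizer of a vector and
closedness of its orbit depend only on the set of weights of its non-zero
components. Since $V\st{H}$ is dense in $V^H$, every vector of $(V')^H$ with all
weight components non-zero lies in $(V')\st{H}$. The other vectors have codimension at
least $m-1>\dim Z$, and (L1) follows.

Put $\rho=\dim T/H\ge 1$. The weights of $W^H$ generate a space of dimension $\rho$
as a cone, so $\dim W^H\ge\rho+1$. Therefore
$$
\dim (V')^H-\rho\ \ge\ (m-1)(\rho+1)-\rho\ \ge\ 2m-3\ \ge\ \ED(Z).
$$
This gives (L2). It also gives (L3), because for $x$ over $z$ the space $T_xX$ is a
trivial $H$-module of dimension $\rho+\dim T_zZ$.

Since $\dim X\le\dim Z+\dim T\le m-2$, part (b) of Theorems~\ref{texist}
and~\ref{tmain} applies. The first theorem embeds $X$ into $V$, and the induced
embedding $j$ of $Z$ into $S$ has $X_j\cong X$. So our map is surjective. If
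$j_1^*=j_2^*$, then $j_1$ and $j_2$ lift to closed equivariant embeddings of the same
variety $X$ into $V$. By the second theorem, they differ by a tame automorphism. Its
image in $\Aut(Y)$ lies in $\Aut(Y)^0$ and takes $j_1$ to $j_2$.
\end{proof}

\begin{remark}
For a smooth $Z$ the inequality $\ED(Z)\le 2m-3$ follows from the bound on $\dim Z$.
If $Z$ is a point, Theorem~\ref{ttoric} says that $S$ is an $\Aut(Y)^0$-orbit. That
statement is proved in~\cite{AB} for all affine toric varieties.
\end{remark}

\end{document}
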